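\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cB}{\overline{B}}
\newcommand{\Arm}{\mathcal{A}}
\newcommand{\Isl}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\err}{\mathcal{E}}

\begin{document}
\title[Sharp Taylor Scaling]{The sharp constant in Taylor scaling and Friedel's law for dislocation motion through random arrays of obstacles}
\author{Claude}
\date{Autonomous unpublished manuscript}

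\begin{abstract}
We find the asymptotics of the critical shear stress for a dislocation line that moves by curvature through a Poisson array of obstacles of small density $\rho$. The thresholds for pinning and for ballistic motion both equal $\tau+\Lambda(\theta)\sqrt\rho$, up to an error $O(\rho)$ for penetrable and $O(\rho^{3/4})$ for impenetrable obstacles. Here $\tau$ is the lattice friction, $\theta$ is the breaking angle of a single obstacle, and $\Lambda$ is the percolation threshold of the point obstacle model. We also prove Friedel's law: $\Lambda(\theta)/\theta^{3/2}$ has a positive finite limit as $\theta\to0$.
\end{abstract}

\maketitle

\section{Introduction}

{\sl Taylor's law} \cite{Taylor} states that the stress needed to drive a dislocation through obstacles of density $\rho$ exceeds the lattice friction $\tau$ by
\begin{equation}\label{eq:taylor}
\tau_c-\tau\approx\Lambda\sqrt\rho .
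\end{equation}
In metallurgy, \eqref{eq:taylor} is used as an asymptotic identity, and its prefactor is taken from the {\sl point obstacle model} of Kocks \cite{Kocks} and Foreman and Makin \cite{FM}. There the dislocation consists of circular arcs between randomly placed points, each of which can deflect it by at most a given {\sl breaking angle} $\theta$. For weak obstacles, a mean-field argument of Friedel \cite{Friedel} predicts $\Lambda\approx\theta^{3/2}/\sqrt2$ at unit line tension. A branching approximation of Hanson and Morris \cite{HM} gives the same exponent with a smaller constant.

The rigorous theory starts from forced curvature flow through obstacles of positive size. Dirr, Dondl and Scheutzow \cite{DDS} proved pinning at small forces. Courte, Dondl and Ortiz \cite{CDO} established the exponent in \eqref{eq:taylor}: the line is pinned below $\tau+c\sqrt\rho$ and ballistic above $\tau+C\sqrt\rho$. Their constants come from two unrelated constructions and do not match. Recently, Fischer and Ingmanns \cite{FI1,FI2} obtained an effective minimum speed and homogenization, again above a large multiple of $\sqrt\rho$. To our knowledge, it has remained open whether either threshold has an asymptotic constant.

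In this article, we prove \eqref{eq:taylor} as an asymptotic identity for both thresholds, with a power-law error. The prefactor depends on the obstacles only through a breaking angle, and it is exactly the threshold of the point obstacle model. We also prove that it obeys Friedel's law.

The proof compares different obstacle models without computing the threshold of any of them. Its geometric part builds on the circle-rolling picture of \cite{FM,HM}. Rare degenerate configurations are removed by the method of Aizenman and Grimmett \cite{AG}. Positive probabilities are turned into high ones by the symmetry argument of Friedgut and Kalai \cite{FK}, applied on a torus as by Bollob\'as and Riordan \cite{BR}. Barriers are assembled by Lipschitz percolation, as in \cite{DDS,CDO}. Other box criteria for ballistic motion can be found in \cite{BT,FI2}.

Section \ref{sec:model} contains the model and the results, and section \ref{sec:comp} the basic facts on barriers. Sections \ref{sec:exchange} and \ref{sec:threshold} compare the obstacle models. The lower and upper bounds are derived in sections \ref{sec:lower} and \ref{sec:upper}, and Friedel's law in section \ref{sec:friedel}.

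\subsection{The mathematical model and the main result}\label{sec:model}
We consider the law of motion of \cite{CDO} with its viscous stick-slip kinetics,
\begin{equation}\label{eq:main}
v_n+(\tau+\varphi)\,\partial R(v_n)\ni F-k,\qquad R(v)=|v| .
\end{equation}
Here $v_n$ is the normal velocity, $k$ the curvature (positive where the swept region is convex), $F>0$ the applied force, $\tau\ge0$ the lattice friction and $\varphi$ the friction due to the obstacles. Equivalently, $v_n=\operatorname{sgn}(F-k)(|F-k|-\tau-\varphi)_+$. We use the standard level-set formulation, in which every level set obeys this law, so that the cut-off parameter of \cite{CDO} is not needed. Let $u$ be the viscosity solution with $u(x,0)=-x_2$, and let $U_t=\{u(\cdot,t)>0\}$ be the swept region.

\begin{definition}[Obstacles]\label{def:obstacles}
Let $\psi\ge0$ be a nonzero, radial Lipschitz function with compact support. We choose the unit of length so that the support lies in $\cB_{1/2}$. Let $\omega\subset\R^2$ be a Poisson process of intensity $\rho$. The obstacle field $\varphi$ is any bounded Lipschitz function with
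\[
\max_{z\in\omega}\psi(x-z)\le\varphi(x)\le\sum_{z\in\omega}\psi(x-z).
\]
The \emph{breaking angle} $\theta=\theta(\psi)\in(0,\pi]$ is the supremum of all $\alpha\le\pi$ for which some $C^{1,1}$ arc, whose curvature satisfies $0\le\kappa\le\psi$ almost everywhere along it, has total curvature $\alpha$.
\end{definition}

\begin{remark}
This includes the mollified discs of \cite{CDO}. For strength $f$ and radii $r_0<r_1$, one has $\min\{1,fr_0\}\le\sin(\theta/2)\le\min\{1,fr_1\}$. We call the obstacles impenetrable if $\theta=\pi$.
\end{remark}

Stationary supersolutions are described by the sets that they protect.

\begin{definition}[Stable sets]\label{def:stable}
Let $K$ be closed and $x\in K$. A \emph{test domain} at $x$ is an open set $D$ with $D\cap K=\emptyset$ whose boundary is a $C^2$ curve near $x\in\partial D$. Given a net force $g>0$, the set $K$ is \emph{stable} at $x$ for the field $\varphi$ if every test domain has curvature at least $g-\varphi(x)$ at $x$.

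For \emph{point obstacles of angle $\theta$} we impose this condition with $\varphi=0$ at points $x\notin\omega$. At $x\in\omega$ we require instead that $K$ meet every open circular sector with apex $x$ and opening greater than $\pi+\theta$. This is no condition if $\theta\ge\pi$.

A set is stable (in $V$) if it is stable at each of its points (in $V$). We let $\Lambda(\theta)$ be the supremum of all $g$ for which, at intensity one and with positive probability, the upper half-plane contains an unbounded connected set that is stable for point obstacles of angle $\theta$.
\end{definition}

Put $\err(\rho)=\rho$ if $\theta<\pi$ and $\err(\rho)=\rho^{3/4}$ if $\theta=\pi$. Our main result is the following.

\begin{theorem}\label{thm:main}
There is a constant $C$, depending only on $\psi$, such that for all small $\rho$ the following holds almost surely.
\begin{enumerate}
\item If $F\le\tau+\Lambda(\theta)\sqrt\rho-C\err(\rho)$, the dislocation is pinned: all $U_t$ lie below the graph of one random Lipschitz function.
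\item If $F\ge\tau+\Lambda(\theta)\sqrt\rho+C\err(\rho)$, the dislocation is ballistic:
\[
\liminf_{t\to\infty}\,\liminf_{\ell\to\infty}\frac{|U_t\cap([-\ell,\ell]\times[0,\infty))|}{2\ell t}>0 .
\]
\end{enumerate}
\end{theorem}
\begin{proof}
See theorem \ref{thm:lower} for (1) and theorem \ref{thm:upper} for (2).
\end{proof}

In the notation of \cite{CDO}, let $\overline F_{\rm crit}$ be the supremum of the almost surely pinned forces and $\underline F_{\rm crit}$ the infimum of the almost surely ballistic ones. Since $U_t$ increases with $F$, we obtain at once:

\begin{corollary}[Sharp Taylor law]
As $\rho\to0$, both $\overline F_{\rm crit}$ and $\underline F_{\rm crit}$ equal $\tau+\Lambda(\theta)\sqrt\rho+O(\err(\rho))$.
\end{corollary}

The second result describes the prefactor.

\begin{theorem}[Friedel's law]\label{thm:friedel}
The function $\Lambda$ is positive, nondecreasing and continuous on $(0,\pi]$, and $\Lambda(\theta)\le0.84\,\theta^{3/2}$. The limit
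\[
c_{\rm F}=\lim_{\theta\to0}\theta^{-3/2}\Lambda(\theta)
\]
exists and lies in $[0.43,0.84]$.
\end{theorem}

This is proved in proposition \ref{prop:point} and section \ref{sec:friedel}. We obtain no closed formula for $\Lambda$ or $c_{\rm F}$, and we do not claim that the error exponents are optimal.

\section{Comparison and Stability}\label{sec:comp}

Put $g=F-\tau>0$, and multiply lengths by $g$ and times by $g^2$. The net force becomes $1$, the intensity becomes $\lambda=\rho/g^2$, and the profile becomes $\psi_\eps=\eps^{-1}\psi(\cdot/\eps)$ with $\eps=g$. Until section \ref{sec:friedel} we use these units and regard $\lambda$ and $\eps$ as independent. We write
\[
\lambda_c(\theta)=\Lambda(\theta)^{-2},\qquad \delta=\eps\ \text{ if }\theta<\pi,\qquad\delta=\sqrt\eps\ \text{ if }\theta=\pi .
\]
Constants may depend on $\psi$ (on $\theta$, if only point obstacles are involved) and on a compact subset of $(0,\infty)$ containing $\lambda$. The parameter $\eps$ is small in terms of these data. The events below are built from analytic sets, so they are measurable for the completed law $\PP_\lambda$.

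Let $\mathsf P(\alpha)$ denote the model of point obstacles of angle $\alpha$. Let $\mathsf M(\psi)$ and $\mathsf S(\psi)$ denote the models with the fields $\max_z\psi_\eps(\cdot-z)$ and $\sum_z\psi_\eps(\cdot-z)$. With $\psi^+(x)=\psi(x)+\eps(1-|x|)_+$, we call
\begin{itemize}
\item $\mathsf M(\psi)$ and $\mathsf P(\theta-\eps)$ the \emph{weak} models,
\item $\mathsf S(\psi)$ and $\mathsf P(\theta+\eps)$ the \emph{strong} models,
\item $\mathsf S(\psi^+)$ and $\mathsf P(\theta+2\eps)$ the \emph{enlarged} models.
\end{itemize}
Stability at a point of $K$ persists when $K$ or $\omega$ is increased. In particular, locally finite unions of stable sets are stable.

\begin{lemma}[Limits and deformations]\label{lem:stable}
\leavevmode
\begin{enumerate}
\item In each model, a Hausdorff limit of compact sets that are stable in an open set $V$ is stable in $V$. Components of compact stable sets are stable.
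\item Let $\eta>0$ be small in terms of $\eps$, let $t=1-\sqrt\eta$, and let $\Phi$ be a diffeomorphism with $|D\Phi-\mathrm{Id}|+|D^2\Phi|\le\eta$. If $K$ is stable at $x$ for a strong model, then $t\Phi(K)$ is stable at $t\Phi(x)$ for the corresponding enlarged model with obstacles $t\Phi(\omega)$. This Poisson process has intensity at most $\lambda+\eps$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $K_n\to K$. After an arbitrarily small increase of its curvature, a test domain at $x$ touches $K$ only at $x$, locally. Small translates of it are then test domains for $K_n$ at points $x_n\to x$. This gives the curvature condition.

Suppose that the sector condition of $\mathsf P(\alpha)$ fails at $z\in\omega$. Then there are a small closed disc $B$ about $z$ and a closed arc $I$ of unit vectors, $\alpha<|I|<\pi$, such that $z$ is the only maximizer of $x\cdot e$ on $K\cap B$ for $e\in I$. For large $n$, the maximizers on $K_n\cap B$ are interior to $B$. They equal $z$, because half-planes have curvature zero. So $K_n$ violates the sector condition too.

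Finally, a component is a Hausdorff limit of relatively clopen subsets.

(2) The map $\Phi$ changes a curvature $k$ by $O(\eta(1+|k|))$. Hence test domains for $t\Phi(K)$ have curvature at least $1-(1+2\sqrt\eta)\varphi(x)$. For small $\eta$ we have $(1+2\sqrt\eta)\psi_\eps(x-z)\le\psi^+_\eps(t\Phi(x)-t\Phi(z))$. Angles change by $O(\eta)$, and areas by a factor $1+O(\sqrt\eta)$.
\end{proof}

An \emph{evolution} in an open set $V$ is a decreasing family of closed sets $K_t$ such that the indicator function $\chi$ of their complements is a viscosity supersolution in $V$ of
\[
\chi_t=|\nabla\chi|\Big(\operatorname{div}\tfrac{\nabla\chi}{|\nabla\chi|}+1-\sum_{z\in\omega}\psi_\eps(\cdot-z)\Big).
\]
The next lemma is all that we use about the dynamics.

\begin{lemma}[Comparison]\label{lem:flow}
\leavevmode
\begin{enumerate}
\item If $K\subset\{x_2\ge1\}$ is stable for $\mathsf M(\psi)$, then $U_t\cap K=\emptyset$ for all $t$.
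\item The sets $\R^2\setminus U_t$ form an evolution.
\item If $K^n$ are evolutions in $V$, and $K^n_{t_n}$ and $K^n_{t_n+1}$ have the same Hausdorff limit $K$, then $K$ is stable in $V$ for $\mathsf S(\psi)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The level-set operator of \eqref{eq:main} is geometric and degenerate elliptic, and it is Lipschitz in $x$ with constant $O(|\nabla u|)$. So existence, comparison and invariance under nondecreasing relabeling hold \cite{GGIS,BSS}.

For (1), the function equal to $-1$ on $K$ and $1$ elsewhere is a stationary supersolution. Compare it with the truncation of $u$ to $[-1,1]$. For (2), $u$ increases in time because $-x_2$ is a subsolution, and \eqref{eq:main} implies $v_n\ge F-\tau-\varphi-k$. In (3), monotonicity shows that the lower half-relaxed limit of the time-shifted indicator functions is that of $\R^2\setminus K$ throughout $(0,1)$. It is thus a stationary supersolution, which gives stability.
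\end{proof}

We next examine one obstacle $z$. Put $P_z=\{z\}$ in the point models and $P_z=\cB_\eps(z)$ in the others. For nonempty compact $Q\subset\cB_\eps(z)$, let $\Gamma(Q)=\{c:\dist(c,Q)=1\}$. In polar coordinates about $z$, this is the graph of a $2\eps$-Lipschitz function with values in $[1-\eps,1+\eps]$. The \emph{direction} of $c\in\Gamma(Q)$ is that of $c-z$, and its \emph{contacts} are the points of $Q\cap\partial B_1(c)$.

\begin{lemma}[A single obstacle]\label{lem:single}
There is a constant $C_0$ with the following properties. Let $I$ be an arc of directions.
\begin{enumerate}
\item Let $\theta<\pi$, let $K$ be stable for an enlarged model, and assume that $\omega\cap B_{20\eps}(z)=\{z\}$ and $Q=K\cap P_z\neq\emptyset$. If $\dist(c,K)=1$ for all $c\in\Gamma(Q)$ with direction in $I$, then $|I|\le\theta+C_0\eps$.
\item If $|I|\le\theta-C_0\eps$, there is a compact $Q\subset\cB_\eps(z)$ such that every $c\in\Gamma(Q)$ with direction in $I$ has a connected set of contacts, at all of which $Q$ is stable for $\mathsf M(\psi)$.
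\end{enumerate}
\end{lemma}
\begin{proof}
Let $z=0$. Take an arc $\gamma$ with $0\le\kappa\le\psi^+$ and total curvature at most $\pi$. After its straight ends are removed, it is a convex arc in $\cB_1$, so its length is at most $2\pi$. For $b\in\{0,\eps\}$, let $\tilde\gamma$ solve
\[
\tilde\kappa(s)=\min\{\kappa(s),\psi(\tilde\gamma(s))\}-b
\]
with the initial point and tangent of $\gamma$. Since $|\tilde\kappa-\kappa|\le2\eps+C|\tilde\gamma-\gamma|$, Gronwall's lemma gives $\|\tilde\gamma-\gamma\|_{C^1}\le C\eps$. The choice $b=0$ shows that $\theta(\psi^+)\le\theta+C\eps$.

(1) For point obstacles, the discs $B_1(e)$, $e\in I$, cover sectors of any opening less than $\pi+\min\{|I|,\pi\}$, and the claim follows. Otherwise, let $H$ be the convex hull of $K\cap\cB_{10\eps}$, and let $h$ and $h_Q$ be the support functions of $H$ and $Q$. Expanding $|x-c|^2\ge|p-c|^2$ for $x\in K$ and a contact $p$ gives
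\[
h_Q\le h\le h_Q+60\eps^2\quad\text{on }I .
\]
Let $I'$ be the open arc obtained by shortening $I$ by $10\eps$ at both ends. Suppose that $h(e)$, $e\in I'$, is attained at a point $x$ with $|x|=10\eps$. As $|x\cdot e|\le2\eps$, turning $e$ by $10\eps$ toward $x$ raises $h$ by at least $90\eps^2$. It raises $h_Q$ by at most $10\eps^2$, a contradiction.

So each point of $\partial H$ with a normal in $I'$ lies in $K\cap B_{10\eps}$ or inside a segment of $\partial H$. By stability, this convex arc has curvature at most $\psi^+_\eps$ in the viscosity sense. It is therefore $C^{1,1}$, and the bound holds almost everywhere. Since $\theta(\psi^+)<\pi$, we get $|I'|\le\theta(\psi^+)$.

(2) Apply the construction with $b=\eps$ to a nearly optimal arc for $\psi$, and scale by $\eps$. This gives an arc $\gamma\subset B_{2\eps/3}$ of length $O(\eps)$ with $-1\le\kappa\le\psi_\eps-1$. Its right-hand normal $n$ is within $C\eps$ of a vector that turns monotonically through an angle in $[\theta-\eps,\pi]$. Rotate $\gamma$ so that $I$ is centered in this range. Let $Q$ be the thin collar $\{\gamma(s)-tn(s):0\le t\le t_0\}$.

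Let $c\in\Gamma(Q)$ have direction $e\in I$. If $C_0$ is large, the distance to $c$ strictly decreases in $s$ near the first end of the collar and increases near the last. Moreover, $n(s)$ is never antiparallel to $c-x$ for $x\in Q$. Hence every contact has $t=0$ and an interior $s$, with $n(s)=e+O(\eps)$. The set $Q$ is stable there.

Between two contacts we also have $n=e+O(\eps)$. So $w=\frac12(|\gamma-c|^2-1)\ge0$ satisfies
\[
w''=1+\kappa\,(c-\gamma)\cdot n\ge1-|c-\gamma|\ge-w .
\]
As $w$ vanishes at both ends of this short interval, it vanishes throughout.
\end{proof}

\section{Exchange of Obstacles}\label{sec:exchange}

In this section we convert a stable set for an enlarged model into one for a weak model, except near rare configurations.

Fix a constant $A$ that is large in terms of $C_0$. Let $Z_1$ consist of
\begin{itemize}
\item the triples lying on a unit circle,
\item the quadruples formed by two pairs on two externally tangent unit circles,
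\item the triples $(z,b,b')$ for which unit circles through $z,b$ and through $z,b'$ have centers that subtend the angle $\theta$ at $z$.
\end{itemize}
Let $Z_2$ consist of the quadruples $(z,b_1,b_2,b_3)$ with $z,b_1,b_2$ on a unit circle and $b_3$ on the reflection of that circle in $z$.

A tuple of distinct obstacles is \emph{degenerate} if it can be brought into $Z_1$ by moving each point by at most $A\delta$, or into $Z_2$ by moving each point by at most $A\sqrt\eps$. A pair at distance $d$ is degenerate if $d\le A\sqrt\eps$ or $|d-2|\le A^2\eps$. An obstacle is \emph{clean} if it belongs to no degenerate tuple. The sets $Z_1$ and $Z_2$ are smoothly parametrized by a translation and some angles, with codimension one and two, respectively. Hence the Mecke formula gives
\begin{equation}\label{eq:rare}
\PP_\lambda(\text{some obstacle in $B_{11}$ is not clean})\le C\delta .
\end{equation}

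We record the geometry near a clean obstacle $z$. Let $Q_b\subset\cB_\eps(b)$ be nonempty compact sets, for finitely many obstacles $b$ including $z$. Put $\Gamma_b=\Gamma(Q_b)$ and $N_b=\{x:||x-b|-1|\le2\eps\}$. If $|b-z|>2$, then $Q_b+\cB_1$ misses $N_z$. If $0<|b-z|<2$, then $N_z\cap N_b$ has one component on each side of the line $zb$. There the sine of the angle between $x-z$ and $x-b$ is at least $A\sqrt\eps/2$. In the coordinates $(|x-z|,|x-b|)$, the curves $\Gamma_z$ and $\Gamma_b$ are thus $O(\sqrt\eps)$-Lipschitz graphs over different axes.

Consequently $\Gamma_b$ traverses $N_z$ in two crosscuts, each of which meets $\Gamma_z$ in exactly one point. We call such a point a \emph{vertex}. Between the two vertices, $Q_b+B_1$ covers an arc of $\Gamma_z$ of angular length in
\begin{equation}\label{eq:covered}
[A\sqrt\eps/2,\ \pi-A\sqrt\eps/2].
\end{equation}
The sets $N_z\cap N_b$ are disjoint for different $b$, because $z$ is clean. So, near a point of $\Gamma_z$, the complement of $\bigcup_b(Q_b+\cB_1)$ is empty, or one side of $\Gamma_z$, or one quadrant at a vertex.

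At a vertex $c$ with contacts $p\in Q_z$ and $q\in Q_b$, choose coordinates with $c=0$, $p=(1,0)$ and $q=(\cos\sigma,\sin\sigma)$, $0<\sigma<\pi$. The point of $\Gamma_z$ at angular distance $\beta$ from $c$, counted positively toward the covered arc, is then
\begin{equation}\label{eq:coord}
(1-\cos\beta,\ \sin\beta)+O(\eps),
\end{equation}
with an absolute constant. We write $\Sigma(c;p,q)$ for the open convex sector of radius $2$ with apex $c$ whose sides pass through $p$ and $q$.

\begin{lemma}[Rolling a circle]\label{lem:roll}
Let $K$ be a continuum of diameter at least $10$ that is stable for an enlarged model. Put $Q_z=K\cap P_z$ and $K_0=\bigcup_zQ_z$, and discard the empty $Q_z$. Let $\Omega$ be the unbounded component of $\{\dist(\cdot,K)>1\}$.
\begin{enumerate}
\item $\Omega$ is also the unbounded component of $\{\dist(\cdot,K_0)>1\}$.
\item If $c\in\overline\Omega$ and $p,q\in K\cap\partial B_1(c)$ with $0<|p-q|<2$, then $\Sigma(c;p,q)\cap\overline\Omega=\emptyset$.
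\item If $z$ is clean and $\Gamma_z$ meets $\overline\Omega$, then $\Gamma_z\cap\overline\Omega$ is a single arc between two vertices. Its directions lie in an arc $I_z$ with $|I_z|\le\theta-A\eps/4$. The same $I_z$ serves for the arc between the corresponding vertices if the $Q_b$, including $Q_z$, are replaced by any nonempty compact subsets of the $\cB_\eps(b)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) We must show that $T=K\cap\partial B_1(c)$ meets $K_0$ for every $c\in\partial\Omega$. Suppose not. The set $T$ is not the whole circle, since $c\in\overline\Omega$. In polar coordinates $(r,\alpha)$ about $c$, choose a smooth periodic $\zeta(\alpha)$ with $\zeta''\ge1$ near $T$. For small $t>0$, the function $t\zeta(\alpha)-r$ attains its maximum over $K$ near $T$, hence outside all $P_z$. Its superlevel set is a test domain of curvature $r^{-1}-t\zeta''r^{-2}+O(t^2)<1$, a contradiction.

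(2) Suppose that $c'\in\Sigma\cap\overline\Omega$. Apart from $c$, the triangle $cpq$ lies in $B_1(p)\cup B_1(q)$. So $[c,c']$ crosses $[p,q]$ transversally. Move $c$ and $c'$ slightly into $\Omega$, and close the segment between them by a path in $\Omega$. Both segments are shorter than $2$. Hence this loop avoids $K$ and crosses $[p,q]$ exactly once. It has different winding numbers about $p$ and $q$, although $K$ is connected.

(3) The curve $\Gamma_z$ does not lie entirely in $\overline\Omega$, as it would separate $K$. So $\Gamma_z\cap\overline\Omega$ is a finite union of arcs between vertices.

We claim that each gap following such an arc has angular length $\beta>\pi-10\sqrt\eps$. Otherwise let $c,c'$ be its ends, and write $c'=\ell(\cos\alpha,\sin\alpha)$ in the coordinates \eqref{eq:coord}. Then $\ell<2$, and $\ell\sin\alpha\ge9\sqrt\eps$ by \eqref{eq:covered}. Part (2) gives $\sigma\le\alpha<\pi$. Since $|c'-p|\le1+2\eps$ and $|c'-q|\ge1$,
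\[
5\eps\ge|c'-p|^2-|c'-q|^2=2\ell|p-q|\sin(\alpha-\sigma/2)\ge|p-q|\,\ell\sin\alpha\ge9\eps ,
\]
which is absurd.

Thus each arc has length at most $\pi+10\sqrt\eps$. By \eqref{eq:covered}, its initial and final vertices belong to different obstacles $b_1,b_2$. Suppose that there is a second arc, whose initial vertex belongs to $b_3$. Each obstacle supplies only one initial vertex, so $b_3\ne b_1$, and $b_3\ne b_2$ by \eqref{eq:covered}. The first arc has length at most $20\sqrt\eps$, and the gap is within $10\sqrt\eps$ of $\pi$. So $(z,b_1,b_2,b_3)$ is within $50\sqrt\eps$ of $Z_2$, which is excluded.

Hence there is one arc. Its length is at most $\theta+(C_0+10)\delta$, by lemma \ref{lem:single}(1) if $\theta<\pi$ and by the bound above if $\theta=\pi$.

For any choice of the sets $Q_b$, the initial vertex is the center $c$ of a unit circle through some $p\in\cB_\eps(z)$ and $q\in\cB_\eps(b_1)$, on a fixed side of $pq$. As $p,q$ vary, $\arg(c-p)$ fills an interval $J_1$, and it differs from $\arg(c-z)$ by at most $2\eps$. Define $J_2$ likewise for the final vertex. As $(z,b_1,b_2)$ is not degenerate, the interval $J_2-J_1$ has distance at least $A\delta/3$ from $0$ and from $\theta$. It contains a number within $4\eps$ of the length of our arc. So it lies in $(0,\theta-A\delta/3]$, and we take $I_z=[\min J_1-2\eps,\max J_2+2\eps]$.
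\end{proof}

\begin{proposition}[Exchange]\label{prop:exchange}
Let $L\ge10$, and let $K$ be stable for an enlarged model, with $B_L\subset K\subset B_{2L}$. For either weak model there is a compact set $K'$ with $B_{L-5}\subset K'\subset B_{2L+5}$ that is stable at every point $w$ for which all obstacles in $B_{10}(w)$ are clean.
\end{proposition}
\begin{proof}
By lemma \ref{lem:stable}, we may assume that $K$ is connected. We use the notation of lemma \ref{lem:roll}.

\textit{Step 1: Construction.} For each clean $z$ with $\Gamma_z\cap\overline\Omega\ne\emptyset$, replace $Q_z$ by a new set $Q_z'$. For $\mathsf P(\theta-\eps)$ this is $\{z\}$. For $\mathsf M(\psi)$ it is the set given by lemma \ref{lem:single}(2) for $I_z$. Keep $Q_b'=Q_b$ for the other obstacles. Let $\Omega'$ be the unbounded component of the complement of $\bigcup_b(Q_b'+\cB_1)$, and put
\[
K'=\{x:\dist(x,\Omega')\ge1\}\supset\bigcup_bQ_b' .
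\]

Make the replacements one at a time. The crosscuts divide $N_z$ into topological rectangles. In each of them, both $\Gamma(Q_z)$ and $\Gamma(Q'_z)$ join the two crosscuts. So there is a homeomorphism of the plane, equal to the identity outside $N_z$, that preserves each crosscut and maps $\Gamma(Q_z)$ to $\Gamma(Q'_z)$.

The composition of these maps takes $\Omega$ to $\Omega'$. It takes the arcs and vertices of $\partial\Omega$ at clean obstacles to those of $\partial\Omega'$, preserving their obstacles and sides. In particular, lemma \ref{lem:roll}(3) holds for $\Omega'$. Also, $\Omega'$ differs from $\Omega$ only within distance $3$ of $\partial\Omega$, which gives the inclusions.

From now on $w\in\partial K'$ is as in the statement, and all obstacles that occur lie in $B_{10}(w)$.

\textit{Step 2: Nearest points.} Let $c$ be a local minimizer of $|\cdot-x|$ on $\overline{\Omega'}$, where $x\ne c$. The contacts of $c$ form one connected set, or two if $c$ is a vertex. They span an arc of $\partial B_1(c)$ shorter than $\pi$. The point $c+(x-c)/|x-c|$ lies on this arc. Otherwise some small displacement of $c$ would approach $x$ and recede from all contacts, and hence enter $\Omega'$.

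So either this point is a contact, or $c$ is a vertex and the point lies on the open arc between its two innermost contacts.

\textit{Step 3: Empty sectors.} Let $c\in\overline{\Omega'}$ be a vertex with $|c-w|\le1$ and innermost contacts $p\in Q_a'$, $q\in Q_b'$. We claim that the closure of $\Sigma=\Sigma(c;p,q)$ meets $\overline{\Omega'}$ only in $c$.

All other points of $\overline\Sigma$ closer to $c$ than $(4-|p-q|^2)^{1/2}\ge A\sqrt\eps$ lie in $B_1(p)\cup B_1(q)$. So if the claim fails, there is a nearest point $c'\ne c$ of $\overline\Sigma\cap\overline{\Omega'}$.

If $c'\in\Gamma(Q_a')$, then by lemma \ref{lem:roll}(3) it has the form \eqref{eq:coord} with $-\pi+A\eps/4\le\beta\le-\sqrt\eps$. Its second coordinate is then negative, so $c'\notin\overline\Sigma$. The same applies to $b$. Hence $c'$ has distance greater than $1$ from $Q'_a\cup Q_b'$. In particular, it is not on the straight sides of $\Sigma$, so it is a local minimizer of $|\cdot-c|$ on $\overline{\Omega'}$.

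The point $c'+(c-c')/|c-c'|$ lies in $\cB_1(c)$, which meets only $Q_a'$ and $Q_b'$. It is therefore not a contact of $c'$. By step 2, $c'$ is a vertex of two further obstacles.

Now move $p$, $q$ and one contact of $c'$ in each of these obstacles linearly to contacts of the corresponding vertices of $\Omega$. Let the centers $c,c'$ follow. Since the obstacles are clean, $c'$ never meets $\partial B_1(p)$, $\partial B_1(q)$ or $\partial B_2(c)$. So it stays in $\Sigma(c;p,q)$, contrary to lemma \ref{lem:roll}(2).

\textit{Step 4: Stability.} Let $c,p,q$ be as in step 3, and let $x$ lie on the open arc from $p$ to $q$. Suppose that $c'\in\overline{\Omega'}$ and $|c'-x|\le1$. Since $|c'-p|,|c'-q|\ge1$, we have $c'\in\overline\Sigma$, and so $c'=c$. Hence the arc lies in $K'$.

The points near $x$ outside $B_1(c)$ lie in $K'$ too. Indeed, a unit disc centered in $\Omega'$ that contained such a point would have its center near $c$, and would therefore meet the arc. Thus $K'$ coincides near $x$ with the complement of $B_1(c)$, and is stable at $x$.

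By step 2, applied to a point of $\overline{\Omega'}$ nearest to $w$, it remains to consider the case that $w$ is a contact in some $Q_z'$. For $\mathsf M(\psi)$, stability follows from lemma \ref{lem:single}(2). For point obstacles, $w=z$, and $\partial B_1(z)\cap\overline{\Omega'}$ has length $\alpha\le\theta-\eps$. Its two vertices give two arcs in $K'$ that divide the full angle at $z$ into $\pi+\alpha$ and $\pi-\alpha$. So the sector condition holds.
\end{proof}

\section{A Sharp Threshold}\label{sec:threshold}

An \emph{arm} of length $L$ at $z$ is a compact set $K\subset\cB_L(z)$ that is stable in $B_L(z)$, contains a continuum joining $z$ to $\partial B_L(z)$, and misses $B_L(z+Le)$ for some unit vector $e$. Let $\Arm_L$ be the event that there is such an arm at some $z\in\cB_{100L}$. Let $\Isl_L$ be the event that there is an \emph{island}, that is, a stable set with $B_{L/2}\subset K\subset B_{3L}$. Both bounds in theorem \ref{thm:main} will follow from the next statement.

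\begin{theorem}[From arms to islands]\label{thm:key}
If $\liminf_{L\to\infty}\PP_\lambda(\Arm_L)>0$ for one of the strong models, then $\PP_{\lambda+C\delta}(\Isl_L)\to1$ for both weak models.
\end{theorem}

We use two standard facts on Poisson processes \cite[Chapters 19 and 20]{LP}. Increasing events are positively correlated (Harris' inequality). An increasing event $\J$ that depends on a bounded region satisfies
\begin{equation}\label{eq:russo}
\partial_\lambda\PP_\lambda(\J)=\int\PP_\lambda(\omega\notin\J,\ \omega\cup\{y\}\in\J)\,dy .
\end{equation}
We also use the influence theorem \cite{BKKKL,GJN}. For an event of probability $p$ determined by $N$ i.i.d.\ variables, some variable has influence at least $c\min\{p,1-p\}(\log N)/N$. The influence of a variable is the probability that the others do not determine the outcome.

\begin{lemma}[Bending arms]\label{lem:bend}
Under the hypothesis of theorem \ref{thm:key}, consider the corresponding enlarged model at intensity $\lambda+\eps$. The probability that there is a stable set between $B_L$ and $B_{2L}$ stays bounded away from zero as $L\to\infty$.
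\end{lemma}
\begin{proof}
Take $\eta,t$ from lemma \ref{lem:stable}(2), fix $s>0$ small in terms of $\eta$, and measure lengths in units of $L$. Each arm yields a triple $(z,e,H)$, where $H\subset K\cap\cB_{s^3}(z)$ is a continuum joining $z$ to $\partial B_{s^3}(z)$. The possible triples form a compact space. To each triple we attach a neighborhood $\mathcal U$ and an integer $N$ with the following property for large $L$: if an arm with triple in $\mathcal U$ has probability $p$, then a stable set between $B_{99t}$ and $B_{101t}$ has probability at least $p^{2N}$. A finite subcover then proves the lemma.

Choose coordinates with $z=0$ and $e=-e_2$. Let
\[
\Phi(x)=x+|x|^2\zeta(x/s)\,e_2 ,
\]
where $\zeta$ is a smooth cut-off function equal to $1$ on $B_2$. Take a nondegenerate rectangle, of any orientation, circumscribed about $\Phi(H)$. Let $\Phi_\pm$ be $\Phi$ followed by the affine map that fixes the center of this rectangle and stretches its sides by the factors $1\pm s^2$ and $1\mp s^2$. There is $\sigma\in(0,s^3)$ such that any two continua within Hausdorff distance $\sigma$ of $\Phi_+(H)$ and $\Phi_-(H)$, respectively, intersect. Indeed, they cross the rectangle in the two different directions.

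Let $K$ be an arm with triple in a small neighborhood $\mathcal U$. Then $x_2\ge-|x|^2/2-s^3$ on $K\cap\cB_s$. So $K^\pm=\Phi_\pm(K\cap\cB_s)$ lies in $B_{3s}$, and the image of $K\cap\partial B_s$ lies above height $s^2/4$. With $o=(0,100)$, this image is contained in $D=\cB_{100-s^2/5}(o)$. Also, $K^\pm$ contains a continuum within distance $\sigma/2$ of $\Phi_\pm(H)$.

In the original units, $D\Phi_\pm=\mathrm{Id}+O(s)$ and $D^2\Phi_\pm=O(1/L)$, so lemma \ref{lem:stable}(2) applies. From now on use the unit $tL$. For each sign, with probability at least $p$, the enlarged model at intensity $\lambda+\eps$ has a compact set in $B_{3s}$ that is stable outside $D$ and contains such a continuum.

Rotate these two events about $o$ by the multiples of $2\pi/N$, where $N>2000/\sigma$. By Harris' inequality, all $2N$ events occur with probability at least $p^{2N}$. Their continua then form a closed chain that winds once around the annulus $\{||x-o|-100|\le10s^3\}$, so it separates $o$ from infinity. Add to the $2N$ sets the component of $o$ in the complement of the chain. This open set contains $D$, and its boundary lies in the chain. So the union is stable.
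\end{proof}

\begin{lemma}[Reinforcement]\label{lem:reinforce}
There are disjoint discs $D_1,\dots,D_m\subset B_{20}$, independent of $\eps$, such that if $\omega$ meets all of them, then both weak models have a stable set between $B_5$ and $B_{25}$.
\end{lemma}
\begin{proof}
Join $m$ equally spaced points of $\partial B_{15}$ by short unit arcs that bow inward. For large $m$, the enclosed region is stable for point obstacles of angle $\theta/2$ at these points, also after small perturbations. Perturb the points so that no tuple lies in $Z_1\cup Z_2$ and no distance equals $2$. Let $D_i$ be small discs about them. Any configuration of one point per disc is clean for small $\eps$. Apply proposition \ref{prop:exchange} to it with $L=10$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:key}]
Fix a weak model. Call a site $x\in\Z^2$ \emph{reinforced} if $\omega$ meets every $x+D_i$, and \emph{flagged} if some obstacle in $B_{11}(x)$ is not clean. Both events are increasing and depend only on $\omega\cap B_{20}(x)$. Mark the sites independently with probability $s$. A site is \emph{exempt} if it is reinforced, or both flagged and marked.

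Let $\J$ be the event that some compact set between $B_{L-5}$ and $B_{2L+5}$ is stable outside the discs $B_2(x)$ about the exempt sites. Denote its probability by $P(\lambda,s)$. By lemma \ref{lem:bend} and proposition \ref{prop:exchange},
\begin{equation}\label{eq:start}
\liminf_{L\to\infty}P(\lambda+\eps,1)>0 .
\end{equation}

\textit{Step 1: Pivotal sites.} Put $\omega^x=\omega\setminus B_{20}(x)$. Let $E_x$ be the event that $\omega^x\notin\J$, but that $\J$ can be made to occur by adding points in $B_{20}(x)$ and marking $x$. Such changes affect stability and exemption only in $B_{45}(x)$. So, on $E_x$, every configuration that contains $\omega^x$ and reinforces all sites of $B_{50}(x)$ belongs to $\J$.

Go through the boundedly many discs $x'+D_i$ with $x'\in\Z^2\cap B_{50}(x)$. Add a uniform random point to each disc that is empty at its turn. This gives configurations $\omega=\omega_0\subset\dots\subset\omega_N$. Each step multiplies the supremum of the density with respect to $\PP_\lambda$ by at most $1+1/(\lambda|D_i|)$. Since $E_x$ is independent of $\omega\cap B_{20}(x)$,
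\begin{align*}
\PP(E_x)&\le C\,\PP(E_x,\ \omega=\omega^x)\le C\sum_j\PP(\omega_{j-1}\notin\J,\ \omega_j\in\J)\\
&\le C\int_{B_{70}(x)}\PP(\omega\notin\J,\ \omega\cup\{y\}\in\J)\,dy .
\end{align*}
By \eqref{eq:russo}, uniformly in $L$, $s$ and $\eps$,
\begin{equation}\label{eq:pivotal}
\sum_x\PP(E_x)\le C\,\partial_\lambda P .
\end{equation}

\textit{Step 2: Removing the flags.} The mark at $x$ matters only if $x$ is flagged and $E_x$ occurs. These events are independent. So \eqref{eq:rare} and \eqref{eq:pivotal} give $\partial_sP\le C\delta\,\partial_\lambda P$. Integrating along a line and using \eqref{eq:start}, we find $\liminf_LP(\lambda+C\delta,0)>0$.

\textit{Step 3: High probability.} Let $s=0$. On the torus of side $n=\lceil10L\rceil$, let $\J^*$ be the union of all integer translates of $\J$, with probability $P^*\ge P$. Step 1 applies to $\J^*$ without change. Regard the configurations in the $n^2$ unit squares as the variables. Their influences are equal, and that of the square at $x$ is at most $\PP(E_x)$. The influence theorem and \eqref{eq:pivotal} give
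\[
\partial_\lambda P^*\ge c\min\{P^*,1-P^*\}\log n .
\]
So $P^*\to1$ after a further increase of the intensity by $\delta$.

On $\J$, add the sets of lemma \ref{lem:reinforce} at the reinforced sites within distance $2$ of the given set. This yields a stable set between $B_{L-5}$ and $B_{2L+35}$. Hence $\J^*$ implies one of $N_0$ translates of $\Isl_L$, centered on an $L/10$-net, where $N_0$ is absolute. Harris' inequality gives $1-\PP(\Isl_L)\le(1-P^*)^{1/N_0}\to0$. The probability of $\Isl_L$ is the same on the torus and in the plane.
\end{proof}

\section{Sharp Lower Bound}\label{sec:lower}

Consider a stationary field of good and bad sites on $\Z^2$ with range of dependence $1000$. If bad sites are rare, it dominates independent percolation with parameter close to one \cite{LSS}. So there is an absolute $\eta_0>0$ such that, if a site is bad with probability less than $\eta_0$, the following holds.
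\begin{enumerate}
\item[(P1)] Almost surely, above any given height there is a $1$-Lipschitz graph over $\Z$ consisting of good sites \cite{DDGHS}.
\item[(P2)] Almost surely, the edges of the infinite good cluster divide the plane into bounded regions.
\item[(P3)] With probability at least $1/2$, a given site starts an infinite good path with steps $(\pm1,-1)$.
\end{enumerate}
The last two facts are the usual Peierls estimates.

\begin{lemma}[Barriers]\label{lem:barrier}
Let $L\ge1$.
\begin{enumerate}
\item If $\PP_\lambda(\Isl_L)>1-\eta_0$ in some model, then almost surely there is a connected stable set in $\{x_2\ge1\}$ that contains the epigraph of a Lipschitz function.
\item If $\lambda>\lambda_c(\alpha)$, then $\PP_\lambda(\Arm_L)\ge\eta_0$ for $\mathsf P(\alpha)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Apply (P1) above height $4L$ to the translates of $\Isl_L$ by $\frac L4\Z^2$. Take connected islands at the sites of the graph. They cover its piecewise linear interpolation, so their union with the epigraph is stable.

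(2) Otherwise, call a site of $L\Z^2$ good if the translate of $\Arm_L$ fails. Let $K$ be an unbounded connected stable set in the upper half-plane. Starting far below, slide a disc of radius $L$ along the infinite good cluster. It never touches $K$, as the first contact would give an arm. So $K$ is bounded by (P2), a contradiction.
\end{proof}

\begin{proposition}[Point obstacles]\label{prop:point}
The function $\Lambda$ is positive, nondecreasing and continuous, and $\Lambda(\theta)\le0.84\,\theta^{3/2}$.
\end{proposition}
\begin{proof}
Monotonicity is clear. Lemmas \ref{lem:reinforce} and \ref{lem:barrier}(1) give $\lambda_c<\infty$.

Let $\lambda>\lambda_c(\theta)$. Apply lemma \ref{lem:barrier}(2) and theorem \ref{thm:key} at a slightly smaller intensity, with $\eps$ small. This shows that $\PP_\lambda(\Isl_L)\to1$ for $\mathsf P(\theta)$.

Almost surely, all obstacles in $B_{4L}$ are clean once $\eps$ is small enough. Apply lemma \ref{lem:roll} to a connected island $K$. As $K+\cB_1$ is connected, $\partial\Omega$ is a Jordan curve. It consists of arcs of lengths $\alpha_i\le\theta$ about distinct obstacles $z_1,\dots,z_m$, where $m\ge L$. Join $z_i$ to $z_{i+1}$ by the unit arc of length $\sigma_i<\pi$ centered at their common vertex. We call the resulting curve a \emph{closed chain}. It turns right with curvature one between the obstacles and turns left by $\alpha_i$ at $z_i$. The total curvature of $\partial\Omega$ is
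\begin{equation}\label{eq:turning}
\sum_i\alpha_i-\sum_i\sigma_i=2\pi .
\end{equation}

We count closed chains, in the spirit of \cite{HM}. Given $z_{i-1}$ and $z_i$, the area element of $z_{i+1}$ is $\sin\sigma_i\,d\sigma_i\,d\alpha_i$. By \eqref{eq:turning}, $\sum_{i=2}^{m-1}(\alpha_i-\sigma_i)\ge0$. For $\mu>0$, the Mecke formula bounds the expected number of closed chains of $m$ points in $B_{3L}$ by
\[
CL^2\Big(\lambda\int_0^\theta e^{\mu\alpha}d\alpha\int_0^\infty\sigma e^{-\mu\sigma}d\sigma\Big)^{m-2}=CL^2\Big(\lambda\,\frac{e^{\mu\theta}-1}{\mu^3}\Big)^{m-2}.
\]
The last bracket must therefore be at least $1$. The choice $\mu=2.8/\theta$ gives $\Lambda^2\le0.704\,\theta^3$.

Finally, lemma \ref{lem:barrier} and theorem \ref{thm:key} give $\lambda_c(\theta-\eps)\le\lambda_c(\min\{\theta+\eps,\pi\})+C\delta$. This proves continuity.
\end{proof}

\begin{theorem}[Lower bound]\label{thm:lower}
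Statement (1) of theorem \ref{thm:main} holds.
\end{theorem}
\begin{proof}
Let $g=\Lambda\sqrt\rho-C_1\err(\rho)$. Then $\delta$ is comparable to $\err(\rho)/\sqrt\rho$. If $C_1$ is large and $\rho$ is small, $\lambda=\rho/g^2$ satisfies $\lambda-C\delta>\lambda_c(\theta)$. By lemma \ref{lem:barrier}(2), the hypothesis of theorem \ref{thm:key} holds for point obstacles at intensity $\lambda-C\delta$. Hence $\PP_\lambda(\Isl_L)\to1$ for $\mathsf M(\psi)$. Lemmas \ref{lem:barrier}(1) and \ref{lem:flow}(1) give pinning. Smaller forces are covered by comparison.
\end{proof}

\section{Sharp Upper Bound}\label{sec:upper}

In this section the model is $\mathsf S(\psi)$. For $0<r<L/10$, an \emph{$r$-chain} is a finite sequence of points with steps at most $r$. An \emph{$r$-arm} is defined like an arm, with the continuum replaced by an $r$-chain from $z$ to within distance $r$ of $\partial B_L(z)$. Let $\Arm_{L,r}$ be the corresponding event. By compactness and lemma \ref{lem:stable}(1), these events decrease to $\Arm_L$ as $r\to0$.

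\begin{lemma}[Sliding a disc]\label{lem:slide}
Suppose that $\Arm_{L,r}$ fails. Let $K$ be compact and stable in $B_{200L}$, and suppose that it misses a path in $B_{20L}$ of diameter at least $10L$. Then every square of side $10L$ in $B_{20L}$ is crossed by a path at distance greater than $r/2$ from $K$.
\end{lemma}
\begin{proof}
A compact set $X$ splits into finitely many clopen classes of points joined by $r$-chains. Let $X^*$ be the union of the classes of diameter at least $2L$. A disc of radius $L$ cannot touch $X^*$ from outside at a point $z\in\cB_{100L}$ if $X$ is stable in $B_L(z)$, for this would give an $r$-arm.

Rotate so that two points of the path at maximal distance have the same height. The path then joins the sides of a closed vertical strip $S$ of width at least $10L$, and stays in $S$. Let $X$ be the part of $K\cap S$ that the path separates from the lower end of $S$. This set is compact and stable in $B_{200L}\cap\operatorname{int}S$. It has no points below height $-20L$, and it agrees with $K\cap S$ above height $20L$.

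Slide a disc of radius $L$ along the midline of $S$ from height $-30L$ to $30L$. It never touches $X^*$. Within distance $4L$ of its final center, $X$ and $K$ agree. So the final disc also misses $K^*$. Sliding it around in $B_{100L}$ shows that $K^*\cap B_{90L}=\emptyset$.

Thus no continuum in $K+\cB_{r/2}$ joins two opposite sides of the square. Hence a path in the complement joins the other two.
\end{proof}

A closed set has a \emph{seed} at $x$ if it has distance greater than $r/4$ from some path in $B_{20L}(x)$ of diameter at least $10L$.

\begin{lemma}[Local propagation]\label{lem:propagate}
If $\Arm_{L,r}$ fails, there is a finite time $T$, depending only on $\omega\cap B_{201L}$, with the following property. Every evolution in $B_{200L}$ with a seed at $0$ at time $t$ has seeds at the eight neighboring sites of $L\Z^2$ at time $t+T$.
\end{lemma}
\begin{proof}
Otherwise there are evolutions $K^n$ with a seed at $0$ at time $0$ and no seed at a fixed neighbor $x$ at time $n$. We may assume that all sets lie in $\cB_{200L}$ and contain its boundary. The space of such sets is compact, and the evolutions are monotone. So there are times $t_n\le n-1$ such that, along a subsequence, $K^n_{t_n}$ and $K^n_{t_n+1}$ have a common limit $K$. By lemma \ref{lem:flow}(3), $K$ is stable in $B_{200L}$.

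Take $n$ with $K^n_{t_n}$ within Hausdorff distance $r/4$ of $K$. Then $K$ misses the path of the initial seed. Lemma \ref{lem:slide}, applied to a square centered at $x$, gives a seed of $K^n_{t_n}\supset K^n_n$ at $x$. This is a contradiction.
\end{proof}

\begin{theorem}[Upper bound]\label{thm:upper}
Statement (2) of theorem \ref{thm:main} holds.
\end{theorem}
\begin{proof}
By comparison, it suffices to treat $g=\Lambda\sqrt\rho+C_1\err(\rho)$. If $C_1$ is large and $\rho$ is small, then $\lambda+C\delta<\lambda_c(\theta)$. By lemma \ref{lem:barrier}(1), the conclusion of theorem \ref{thm:key} fails for point obstacles. Hence $\liminf_L\PP_\lambda(\Arm_L)=0$ for $\mathsf S(\psi)$.

Choose $L$, then $r$, and then a deterministic $T$, so that the conclusion of lemma \ref{lem:propagate} holds with probability greater than $1-\eta_0$. Call a site of $L\Z^2$ good if the translated conclusion holds. Initially $\R^2\setminus U_t$ has seeds at all sites of row $-30$. So a site of row $j$ that is joined to row $-30$ by a good path as in (P3) has a seed at time $(j+30)T$.

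By the ergodic theorem, such sites almost surely have density at least $1/2$ in every row. Each seed provides a swept disc of radius $r/4$ within distance $21L$ of its site. The swept area per unit length therefore grows at least linearly in time.
\end{proof}

\section{Friedel Scaling}\label{sec:friedel}

We now work with point obstacles at intensity one. Let
\[
c_-=\liminf_{\theta\to0}\theta^{-3/2}\Lambda(\theta)\le0.84 .
\]
We shall show that $c_-\ge0.43$ and that the upper limit equals $c_-$. Note that the maps $(x,y)\mapsto(\theta^{-1/2}x,\theta^{1/2}y)$ and $(x,y)\mapsto(x,y+h(x))$ preserve the Poisson law.

Let $q(n,a,\nu)$ be the probability that there is a convex piecewise linear function $w$ on $[0,n]$, with corners only at obstacles and slope jumps at most $1$, such that $|w(x)-ax^2/2|\le\nu n^2$.

\begin{lemma}[Connecting with parabolas]\label{lem:cups}
If $q(n,a,\nu)>1-\eta_0$ for some $n$, then $c_-\ge a-100\nu$.
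\end{lemma}
\begin{proof}
We may assume that $b=a-100\nu>0$. After a translation and a vertical shear, the event gives a function $v$ on $[-n/2,n/2]$ with $|v-50\nu x^2|\le\nu n^2$. It satisfies $v''=-b$ between obstacles and has slope jumps in $[0,1]$. For a large $M$, the probability still exceeds $1-\eta_0$ if we also require $|v'|\le M$.

Apply (P1) to the translates of this event by $\frac n2\Z\times\nu n^2\Z$. We have $v(0)\le\nu n^2$ and $v(\pm n/2)\ge11\nu n^2$. So the vertical sides of each epigraph lie in the interiors of the neighboring epigraphs. Map their union by $(x,y)\mapsto(\theta^{-1/2}x,\theta^{1/2}y)$. The image is stable for point obstacles of angle $\theta$ at the force $b\,\theta^{3/2}(1+\theta^2M^2)^{-3/2}$. Let $\theta\to0$.
\end{proof}

To bound $c_-$, construct $w$ greedily. From a corner reached with slope $p$, go to the leftmost obstacle in the forward wedge of slopes $[p+\frac13,p+1]$. The steps are i.i.d. The slope jumps have mean $2/3$, and the horizontal lengths have mean $\int_0^\infty e^{-\ell^2/3}d\ell=\sqrt{3\pi}/2$. By the law of large numbers, $q(n,a,\nu)\to1$ for $a=4/(3\sqrt{3\pi})$ and every $\nu>0$. Thus $c_->0.43$.

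Now fix $c_-<G'<G<1$. Constants may depend on these numbers.

\begin{lemma}[Thin tubes]\label{lem:tubes}
For all $n,\nu>0$ and $a\ge G'$, we have $q(n,a,\nu)\le Ce^{-c/\sqrt\nu}$.
\end{lemma}
\begin{proof}
Put $\nu_0=(G'-c_-)/200$. By lemma \ref{lem:cups}, $q(m,a,\nu_0)\le1-\eta_0$ for all $m$. For $\nu\le\nu_0$, split $[0,n]$ into $N=\lfloor\sqrt{\nu_0/\nu}\rfloor$ equal parts. Independence and shear invariance give $q(n,a,\nu)\le q(n/N,a,\nu_0)^N$.
\end{proof}

This bound is smaller than any power of $\nu$, whereas the choice of a tube costs only a power of $\nu$. We combine the two facts by means of the BK inequality for Poisson processes \cite{vdB}. It states that the probability that increasing events in a bounded region are witnessed by disjoint sets of points is at most the product of their probabilities.

\begin{proposition}\label{prop:friedel}
For all small $\theta$, we have $\Lambda(\theta)\le G\theta^{3/2}$.
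\end{proposition}
\begin{proof}
Put $\beta=(G-G')/4$. We choose, in this order, a small $\nu$, large integers $n_0$ and $J$, and a small $\theta$.

Suppose that $\Lambda(\theta)>G\theta^{3/2}$. We showed in the proof of proposition \ref{prop:point} that, with probability tending to one as $L\to\infty$, there is a closed chain for the force $G\theta^{3/2}$. It lies in a disc of radius $O(L)$ and has length at least of order $L$, with constants depending on $\theta$.

Measure its length in units of $\theta^{-1/2}$, and call $\alpha_i/\theta\in[0,1]$ the \emph{kick} at $z_i$. The \emph{density} of a piece is the sum of its kicks divided by its length. By \eqref{eq:turning}, the chain has density at least $G$.

\textit{Step 1: Choice of a scale.} Let $n_j=n_0\lceil1/\nu\rceil^j$. Cut the chain open, and prolong it without kicks until its length is a multiple of $n_J$. For large $L$, its density is still at least $G'+2\beta$.

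Divide it into half-open blocks of length $n_j$, and let $E_j$ be the average of $e^{-a}$ over their densities $a$. By convexity, $1\ge E_0\ge\dots\ge E_J\ge0$. So $E_{j-1}-E_j\le1/J$ for some $j$. Put $n=n_j$, and let $N$ be the number of blocks of this length.

Call a block \emph{regular} if the densities of its sub-blocks of length $n_{j-1}$ are all within $\nu$ of its own. By strict convexity, an irregular block with $a\le10$ contributes at least $c(\nu)/N$ to $E_{j-1}-E_j$. For large $J$, there are thus at most $\beta N/10$ such blocks.

Give a block the \emph{level} $\lceil a\rceil$ if $a>10$, the level $10$ if it is regular and $G'\le a\le10$, and the level $0$ otherwise. The densities of the blocks of level $0$ sum to at most $(G'+\beta)N$. So the levels sum to at least $\beta N$.

\textit{Step 2: Frames.} A \emph{frame} is a point $o$ with a unit vector $e$. Write positions as $o+\theta^{-1/2}xe+\theta^{1/2}ye^\perp$, and the angle between the tangent and $e$ as $\theta p$. Between kicks, a block solves
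\begin{equation}\label{eq:ode}
x'=\cos\theta p,\qquad y'=\theta^{-1}\sin\theta p,\qquad p'=-G ,
\end{equation}
and each kick is added to $p$. The block \emph{starts near} the frame if initially $|x|,|p|\le\nu n$ and $|y|\le\nu n^2$.

Suppose that it does, and has level $k$. Then it ends with $|p|\le C(1+k)n$ and $|y|\le C(1+k)n^2$, within distance $2n\theta^{-1/2}$ of $o$. Round $p$ to a multiple of $\nu n$ and rotate the frame accordingly. In the rotated frame, the endpoint still satisfies $|x|\le2n$ and $|y|\le C(1+k)n^2$. So the next block starts near one of at most $C(1+k)^2\nu^{-3}$ frames, which are determined by the old frame and by $k$.

\textit{Step 3: One block.} For $k\ge10$, let $p_k$ be the probability that some curve of length $n$ and level $k$, solving \eqref{eq:ode} with kicks in $[0,1]$ at distinct obstacles, starts near a given frame.

If $k\ge11$, the curve visits more than $m=(k-1)n$ obstacles. The first lies in a region of area $Cn^3$ and is left with $|p|\le Cn$. Each later one has area element at most $\ell\,d\ell\,dp$, where $\ell$ is the length of the step and $p$ its initial slope. Hence, for large $n_0$,
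\[
p_k\le Cn^4\,\frac{n^{2m}}{(2m)!}\le e^{-kn}\qquad(k\ge11).
\]

If $k=10$, the kicks up to length $s$ sum to $as+O(\nu n)$. Realize all values of $\theta$ with one Poisson process in the $(x,y)$-plane, and let $\theta\to0$. Distinct obstacles have distinct abscissae. So along any limit curve, $w=y+Gx^2/2$ is convex and piecewise linear, with slope jumps at most $1$ at sheared obstacles. Moreover, $|w-ax^2/2|\le C\nu n^2$ on $[n/4,3n/4]$ for some $a\in[G',10]$. Rounding $a$ to a grid of mesh $\nu$, we obtain from Fatou's lemma and lemma \ref{lem:tubes} that
\[
p_{10}\le C\nu^{-1}e^{-c/\sqrt\nu}
\]
for small $\theta$ and all $n\in\{n_1,\dots,n_J\}$.

\textit{Step 4: Summation.} Different blocks use different obstacles, so the BK inequality applies to every sequence of frames and levels. Define $\mu$ by $e^{\mu\beta}=\nu^{-4}$. For given $j$, $N$ and first frame, the probability of a curve whose levels sum to at least $\beta N$ is at most
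\[
\Big[Ce^{-\mu\beta}\nu^{-3}\Big(1+\sum_{k\ge10}k^2e^{\mu k}p_k\Big)\Big]^N\le2^{-N},
\]
provided that $\nu$ is small and then $n_0$ is large. There are $O(L^2)$ first frames and $J$ scales, and $N$ is at least of order $L$. So the probability of the closed chain tends to zero, a contradiction.
\end{proof}

Since $G>c_-$ was arbitrary, the limit $c_{\rm F}$ exists and equals $c_-$. This completes the proof of theorem \ref{thm:friedel}.

\begin{thebibliography}{99}

\bibitem{AG} M.~Aizenman and G.~Grimmett. Strict monotonicity for critical points in percolation and ferromagnetic models. {\em J. Stat. Phys.}, 63:817--835, 1991.

\bibitem{BSS} G.~Barles, H.~M. Soner, and P.~E. Souganidis. Front propagation and phase field theory. {\em SIAM J. Control Optim.}, 31:439--469, 1993.

\bibitem{vdB} J.~van~den Berg. A note on disjoint-occurrence inequalities for marked Poisson point processes. {\em J. Appl. Probab.}, 33:420--426, 1996.

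\bibitem{BT} T.~Bodineau and A.~Teixeira. Interface motion in random media. {\em Comm. Math. Phys.}, 334:843--865, 2015.

\bibitem{BR} B.~Bollob\'as and O.~Riordan. The critical probability for random Voronoi percolation in the plane is 1/2. {\em Probab. Theory Related Fields}, 136:417--468, 2006.

\bibitem{BKKKL} J.~Bourgain, J.~Kahn, G.~Kalai, Y.~Katznelson, and N.~Linial. The influence of variables in product spaces. {\em Israel J. Math.}, 77:55--64, 1992.

\bibitem{CDO} L.~Courte, P.~Dondl, and M.~Ortiz. A proof of Taylor scaling for curvature-driven dislocation motion through random arrays of obstacles. {\em Arch. Ration. Mech. Anal.}, 244:317--341, 2022. arXiv:2106.00798.

\bibitem{DDGHS} N.~Dirr, P.~W. Dondl, G.~R. Grimmett, A.~E. Holroyd, and M.~Scheutzow. Lipschitz percolation. {\em Electron. Commun. Probab.}, 15:14--21, 2010.

\bibitem{DDS} N.~Dirr, P.~W. Dondl, and M.~Scheutzow. Pinning of interfaces in random media. {\em Interfaces Free Bound.}, 13:411--421, 2011.

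\bibitem{FI1} J.~Fischer and J.~Ingmanns. Quantitative homogenization of forced geometric motions through random fields of obstacles. arXiv:2603.12179, 2026.

\bibitem{FI2} J.~Fischer and J.~Ingmanns. A sufficient criterion for ballistic behavior of forced geometric motions in random environments. arXiv:2611.32724, 2026.

\bibitem{FM} A.~J.~E. Foreman and M.~J. Makin. Dislocation movement through random arrays of obstacles. {\em Phil. Mag.}, 14:911--924, 1966.

\bibitem{Friedel} J.~Friedel. {\em Dislocations}. Pergamon Press, 1964.

\bibitem{FK} E.~Friedgut and G.~Kalai. Every monotone graph property has a sharp threshold. {\em Proc. Amer. Math. Soc.}, 124:2993--3002, 1996.

\bibitem{GGIS} Y.~Giga, S.~Goto, H.~Ishii, and M.-H. Sato. Comparison principle and convexity preserving properties for singular degenerate parabolic equations on unbounded domains. {\em Indiana Univ. Math. J.}, 40:443--470, 1991.

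\bibitem{GJN} G.~R. Grimmett, S.~Janson, and J.~R. Norris. Influence in product spaces. {\em Adv. in Appl. Probab.}, 48(A):145--152, 2016.

\bibitem{HM} K.~Hanson and J.~W. Morris, Jr. Limiting configuration in dislocation glide through a random array of point obstacles. {\em J. Appl. Phys.}, 46:983--990, 1975.

\bibitem{Kocks} U.~F. Kocks. A statistical theory of flow stress and work-hardening. {\em Phil. Mag.}, 13:541--566, 1966.

\bibitem{LP} G.~Last and M.~Penrose. {\em Lectures on the Poisson Process}. Cambridge University Press, 2017.

\bibitem{LSS} T.~M. Liggett, R.~H. Schonmann, and A.~M. Stacey. Domination by product measures. {\em Ann. Probab.}, 25:71--95, 1997.

\bibitem{Taylor} G.~I. Taylor. The mechanism of plastic deformation of crystals. Part I. {\em Proc. Roy. Soc. London A}, 145:362--387, 1934.

\end{thebibliography}

\end{document}
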